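\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\field}{\mathfrak{k}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\idb}{\mathfrak{b}}
\newcommand{\idp}{\mathfrak{p}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\der}{\,\mathrm{d}}
\newcommand{\Cn}[2]{\lVert #1\rVert_{C^{#2}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A short proof for primitive rational points]{A short proof of the equidistribution of primitive rational points in Hilbert modular surfaces}
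\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luethi showed that primitive rational points on expanding horospheres in Hilbert modular surfaces equidistribute at a logarithmic rate. We give a short proof, which derives his theorem from effective mixing by Poisson summation and inclusion--exclusion. It yields a power saving.
\end{abstract}
\maketitle

\section{Introduction}
The purpose of this note is to simplify the proof of the main theorem of~\cite{Lu21}. We recall what is known for the modular surface before we turn to number fields.

\subsection{Motivation}
The reduced fractions with denominator~$n$ determine finitely many points on the closed horocycle of length~$n^{2\alpha}$ in~$\SL_2(\Z)\backslash\SL_2(\R)$. For fixed~$\alpha\in(0,1)$ these points equidistribute as~$n\to\infty$. The critical case is~$\alpha=\frac12$, where the spacing of the points along the horocycle no longer tends to zero. In this case Einsiedler, Luethi and Shah~\cite{ELS21} obtained a power saving by passing to an $S$-arithmetic extension, which answered a question from~\cite{EMSS16}. Spectral proofs were given by Jana~\cite{Ja21} and, for functions on the modular surface, by Burrin, Shapira and Yu~\cite{BSY22}. They use the spectral decomposition and estimates for the Fourier coefficients of Hecke eigenforms and Eisenstein series.

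For totally real fields of degree greater than one, Luethi~\cite{Lu21} proved the analogous result with a logarithmic rate. He first treats all rational points of a given denominator. He then isolates the primitive ones by a further dynamical argument, based on their invariance under a unit of infinite order. We will replace these two stages by one estimate.

\subsection{Setup}
Let~$\field$ be a totally real number field of degree~$d\geq1$ with ring of integers~$\oo$. Using its real embeddings, we regard~$\field$ as a subring of~$\R^d$, where all operations are performed coordinatewise. A real number~$r$ is identified with~$(r,\dots,r)$. Then~$\Gamma=\SL_2(\oo)$ is a lattice in~$G=\SL_2(\R^d)=\SL_2(\R)^d$. We write~$E_f$ for the integral of~$f$ against the invariant probability measure on~$\Gamma\backslash G$, and we put
\[
u_t=\begin{pmatrix}1&t\\0&1\end{pmatrix}\quad(t\in\R^d),\qquad
a(z)=\begin{pmatrix}z^{-1}&0\\0&z\end{pmatrix}\quad(z\in\R_{>0}^d).
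\]
For totally positive~$y\in\oo$, let~$N(y)$ be its norm and~$\phi(y)=\lvert(\oo/y\oo)^\times\rvert$. The averages over the primitive rational points of denominator~$y$ are
\[
\mu_{y,z}(f)=\frac1{\phi(y)}\sum_{j\in(\oo/y\oo)^\times}f\big(\Gamma u_{j/y}a(z)\big).
\]
The $L^2$-Sobolev norms below are those of~\cite{Lu21}; see Section~\ref{sec:notation}.

\begin{theorem}\label{thm:main}
There are~$\eta>0$ and an $L^2$-Sobolev norm~$\Scal$ such that
\[
\big\lvert\mu_{y,y^\alpha}(f)-E_f\big\rvert\ll N(y)^{-\eta\min\{\alpha,1-\alpha\}}\Scal(f)
\]
for all~$\alpha\in(0,1)$, all totally positive~$y\in\oo$ and all~$f\in C_c^\infty(\Gamma\backslash G)$. The exponent, the norm and the implicit constant depend only on~$\field$.
\end{theorem}

This contains Luethi's theorem, which is the case~$d>1$ of the following statement. The condition~$N(y)\geq3$ only serves to make~$\log\log N(y)$ positive.

\begin{corollary}[{\cite[Thm.~1.3]{Lu21}}]\label{cor:luethi}
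For every~$\alpha\in(0,1)$ there is an $L^2$-Sobolev norm~$\Scal$ such that
\[
\big\lvert\mu_{y,y^\alpha}(f)-E_f\big\rvert\ll\alpha^{-\frac12}\Big(\frac{(\log\log N(y))^d}{\log N(y)}\Big)^{\frac12}\Scal(f)
\]
for all totally positive~$y\in\oo$ with~$N(y)\geq3$ and all~$f\in C_c^\infty(\Gamma\backslash G)$. The implicit constant does not depend on~$y$, $\alpha$ or~$f$. In particular, the measures~$\mu_{y,y^\alpha}$ equidistribute as~$N(y)\to\infty$.
\end{corollary}

A single norm works in the corollary for all~$\alpha$ bounded away from~$1$. No single norm works for all~$\alpha\in(0,1)$; see Remark~\ref{rem:endpoint}.

Here is the idea of the proof. By symmetry one may assume~$\alpha\leq\frac12$. Let~$E_f=0$ and restrict~$f$ to the horosphere, which is a torus of volume~$V=N(y)^{2\alpha}\leq N(y)$. The restriction has about~$V$ significant Fourier coefficients, and mixing shows that each of them is~$O(V^{-c})$ for some~$c>0$. Summing over the subgroup~$\idb^{-1}/\oo$, for an ideal~$\idb$, retains~$O(V/N(\idb))$ of the nonzero frequencies, each with weight~$N(\idb)$. Their contribution is therefore~$O(V^{1-c})$ \emph{for every~$\idb$}, however dense or sparse the subgroup is. The sum over the primitive points is a signed sum of~$N(y)^{o(1)}$ such subgroup sums, and the theorem follows on dividing by~$\phi(y)$.

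The ingredients are not new. Lemma~\ref{lem:horospheres} is Margulis's thickening argument (cf.~\cite{EM93,KM96}). The bound for Fourier coefficients and its proof are due to Venkatesh~\cite[\S1.3.4 and~\S3.2]{Ve10}, who also used Fourier expansion to treat discrete subsets of horocycles. His method was combined with a sieve in~\cite{Mc19}. For~$d=1$, Fourier expansion along the horocycle underlies~\cite{BSY22,Ja21}. The two reductions in Section~\ref{sec:primitive} are taken from~\cite{Lu21}, where thickening and unipotent averaging occur as well.

What we add is the remark that the uniformity in~$\idb$ makes the rest unnecessary. In comparison with~\cite{Lu21}, we need no equidistribution theorem for the set of all rational points, no separate treatment of~$\alpha$ near~$\frac12$, no second averaging argument along a unit, and no Mertens-type bound for~$\phi$. In comparison with~\cite{BSY22,Ja21}, we need no spectral decomposition and no Hecke theory. Beyond textbook material, we quote only the Sobolev embedding theorem and effective mixing.

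\subsection{Organization of the paper}
Section~\ref{sec:notation} states the two quoted results. In Section~\ref{sec:fourier} we bound Fourier coefficients along horospheres. Section~\ref{sec:torus} concerns sums over rational points of a torus and involves no dynamics. The two are combined in Section~\ref{sec:primitive}.

\section{Notation and effective mixing}\label{sec:notation}
Unless indicated otherwise, implicit constants depend only on~$\field$. We write~$\lvert x\rvert$ for the maximum norm of~$x\in\R^d$, $\Tr x$ for the sum of its coordinates, and~$e(\theta)=e^{2\pi\mathrm{i}\theta}$. The Haar measure~$\mathrm{d}t$ on~$\R^d$ is normalized so that~$\T=\R^d/\oo$ has volume one. The characters of~$\T$ are the maps~$t\mapsto e(\Tr\xi t)$, where~$\xi$ runs over the inverse different~$\oo^*$, a fractional ideal of~$\field$. Fourier coefficients are denoted by~$\widehat F(\xi)=\int_\T F(t)e(-\Tr\xi t)\der t$.

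We work in the algebra~$\Acal$ spanned by~$C_c^\infty(\Gamma\backslash G)$ and the constants, on which~$G$ acts by~$(g\cdot f)(x)=f(xg)$. Let~$\lVert g\rVert$ be the largest of the operator norms of the components of~$g$. Fix a basis of~$\mathrm{Lie}(G)$ and let~$\Cn{f}{q}=\max_D\lVert Df\rVert_\infty$, where~$D$ runs over the monomials of degree at most~$q$ in this basis. The product rule and the chain rule give
\begin{equation}\label{eq:calculus}
\Cn{f_1f_2}{q}\ll_q\Cn{f_1}{q}\Cn{f_2}{q},\qquad
\Cn{g\cdot f}{q}\ll_q\lVert g\rVert^{2q}\Cn{f}{q}.
\end{equation}

The $L^2$-Sobolev norm of degree~$n$ on~$C_c^\infty(\Gamma\backslash G)$ is given by
\[
\Scal_n(f)^2=\sum_{\deg D\leq n}\lVert(1+\mathrm{ht})^nDf\rVert_2^2,
\]
where~$\mathrm{ht}$ is the height function of~\cite{EMV09}, which is bounded below by some~$c_0>0$. These norms enter only through the Sobolev embedding theorem~\cite[\S3.7]{EMV09}: there is~$n_0$ such that
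\begin{equation}\label{eq:sobolev}
\Cn{f}{q}\ll\Scal_{n_0+q}(f)\qquad\big(f\in C_c^\infty(\Gamma\backslash G)\big).
\end{equation}

Our dynamical input is effective mixing: there are~$\kappa\in(0,1)$ and an integer~$\ell\geq1$ such that
\begin{equation}\label{eq:mixing}
\big\lvert\langle g\cdot f_1,f_2\rangle-E_{f_1}\overline{E_{f_2}}\big\rvert\ll\lVert g\rVert^{-\kappa}\Cn{f_1}{\ell}\Cn{f_2}{\ell}\qquad(g\in G,\ f_1,f_2\in\Acal).
\end{equation}
This is the standard decay of matrix coefficients~\cite[\S2.4.4]{KM96}, which applies because~$\Gamma\backslash G$ has a strong spectral gap (see~\cite{BS91} and the introduction of~\cite{KS09}). It is usually stated with $L^2$-norms of derivatives, which are dominated by the supremum norms used here. The proof in~\cite{Lu21} starts from the same fact.

\section{Fourier coefficients along expanding horospheres}\label{sec:fourier}
For~$f\in\Acal$ and a real number~$R\geq1$, define a smooth function~$f_R$ on~$\T$ by
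\[
f_R(t)=f\big(\Gamma u_ta(R)\big).
\]
We begin with its mean value.

\begin{lemma}\label{lem:horospheres}
There is~$\kappa_1\in(0,1)$ such that for all~$f\in\Acal$ and~$R\geq1$
\[
\Big\lvert\int_\T f_R(t)\der t-E_f\Big\rvert\ll R^{-\kappa_1}\Cn{f}{\ell}.
\]
\end{lemma}

\begin{proof}
Let~$P\leq G$ be the $2d$-dimensional group of lower triangular matrices with positive diagonal entries. The map~$(t,p)\mapsto u_tp$ is a diffeomorphism from~$\R^d\times P$ onto an open subset of~$G$. In these coordinates the Haar measure of~$G$ is~$\mathrm{d}t\der p$, where~$\mathrm{d}p$ is a right Haar measure on~$P$.

Fix a non-negative~$\chi\in C_c^\infty(\R^d)$ whose translates by~$\oo$ sum to~$1$. Given~$\delta\in(0,1]$, rescale a fixed bump function to obtain a smooth probability density~$\rho$ on~$P$ which is supported in the exponential of the $\delta$-ball in~$\mathrm{Lie}(P)$ and whose derivatives of order at most~$\ell$ are~$O(\delta^{-2d-\ell})$. Put~$\psi(u_tp)=\chi(t)\rho(p)$, extend~$\psi$ by zero to~$G$, and let~$\Psi(\Gamma g)=\sum_{\gamma\in\Gamma}\psi(\gamma g)$. The support of~$\psi$ lies in a compact set independent of~$\delta$. Hence the sum has~$O(1)$ nonzero terms and~$\Cn{\Psi}{\ell}\ll\delta^{-2d-\ell}$. Unfolding gives~$E_\Psi=1$ and
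\[
\langle a(R)\cdot f,\Psi\rangle=\int_P\int_\T f\big(\Gamma u_tp\,a(R)\big)\rho(p)\der t\der p.
\]
The conjugation~$p\mapsto a(R)^{-1}p\,a(R)$ fixes the diagonal entries and divides the lower left entry by~$R^2$. Thus~$f(\Gamma u_tp\,a(R))=f_R(t)+O(\delta\Cn{f}{1})$ on the support of~$\rho$. By~\eqref{eq:mixing},
\[
\Big\lvert\int_\T f_R(t)\der t-E_f\Big\rvert\ll\big(\delta+R^{-\kappa}\delta^{-2d-\ell}\big)\Cn{f}{\ell}.
\]
Take~$\delta=R^{-\kappa_1}$ with~$\kappa_1=\kappa/(2d+\ell+1)$.
\end{proof}

Venkatesh's averaging argument extends this to all Fourier coefficients. From now on let~$L=\ell+d+1$.

\begin{proposition}\label{prop:fourier}
There is~$\kappa_2\in(0,1)$ such that for all~$f\in\Acal$ with~$E_f=0$, all~$R\geq1$ and all~$\xi\in\oo^*$
\[
\big\lvert\widehat{f_R}(\xi)\big\rvert\ll R^{-\kappa_2}\big(1+\lvert\xi\rvert/R^2\big)^{-d-1}\Cn{f}{L}.
\]
\end{proposition}

\begin{proof}
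Since~$a(R)u_s=u_{s/R^2}a(R)$, we have
\begin{equation}\label{eq:shift}
\widehat{(u_s\cdot f)_R}(\xi)=e\big(R^{-2}\Tr\xi s\big)\widehat{f_R}(\xi)\qquad(s\in\R^d).
\end{equation}
For~$K\in\N$ the function
\[
h=\frac1K\sum_{k=1}^Ke\big(-kR^{-2}\Tr\xi\big)\,u_k\cdot f
\]
therefore satisfies~$\widehat{h_R}(\xi)=\widehat{f_R}(\xi)$. As~$\lVert u_k\rVert\asymp1+\lvert k\rvert$, we get~$\Cn{h\overline h}{\ell}\ll K^{4\ell}\Cn{f}{\ell}^2$ from~\eqref{eq:calculus}, and from~\eqref{eq:mixing} we get
\[
\lVert h\rVert_2^2\ll\frac{\Cn{f}{\ell}^2}{K^2}\sum_{k,k'=1}^K\big(1+\lvert k-k'\rvert\big)^{-\kappa}\ll K^{-\kappa}\Cn{f}{\ell}^2.
\]
The Cauchy--Schwarz inequality and Lemma~\ref{lem:horospheres}, applied to~$h\overline h$, now yield
\[
\big\lvert\widehat{f_R}(\xi)\big\rvert^2\leq\int_\T\lvert h_R(t)\rvert^2\der t\ll\big(K^{-\kappa}+R^{-\kappa_1}K^{4\ell}\big)\Cn{f}{\ell}^2.
\]
With~$K=\lceil R^{\kappa_1/(4\ell+\kappa)}\rceil$ and~$\kappa_2=\kappa\kappa_1/(8\ell+2\kappa)$ this becomes
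\begin{equation}\label{eq:uniform}
\big\lvert\widehat{f_R}(\xi)\big\rvert\ll R^{-\kappa_2}\Cn{f}{\ell}.
\end{equation}

Choose~$i$ with~$\lvert\xi_i\rvert=\lvert\xi\rvert$ and let~$Zf=\frac{\partial}{\partial s_i}(u_s\cdot f)\big|_{s=0}$. By~\eqref{eq:shift}, applying~$Z$ multiplies the Fourier coefficient at~$\xi$ by~$2\pi\mathrm{i}\xi_i/R^2$. The function~$Z^{d+1}f\in\Acal$ has mean zero, so~\eqref{eq:uniform} applies to it and gives
\[
\big(\lvert\xi\rvert/R^2\big)^{d+1}\big\lvert\widehat{f_R}(\xi)\big\rvert\ll R^{-\kappa_2}\Cn{f}{L}.
\]
Adding this to~\eqref{eq:uniform} proves the proposition.
\end{proof}

\section{Rational points on the torus}\label{sec:torus}
Let~$\omega(y)$ denote the number of distinct prime ideals dividing~$y$.

\begin{lemma}\label{lem:torus}
Let~$B,T>0$ and let~$F\in C^\infty(\T)$ satisfy~$\lvert\widehat F(\xi)\rvert\leq B(1+\lvert\xi\rvert/T)^{-d-1}$ for all nonzero~$\xi\in\oo^*$. Then for all nonzero~$y\in\oo$
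\[
\Big\lvert\sum_{j\in(\oo/y\oo)^\times}F(j/y)-\phi(y)\widehat F(0)\Big\rvert\ll2^{\omega(y)}BT^d.
\]
\end{lemma}

\begin{proof}
After subtracting a constant we may assume~$\widehat F(0)=0$. Let~$\idb\subseteq\oo$ be a nonzero ideal. The subgroup~$\idb^{-1}/\oo$ of~$\T$ has order~$N(\idb)$ and annihilator~$\idb\oo^*$, so summing the Fourier series of~$F$ over it gives
\[
\sum_{t\in\idb^{-1}/\oo}F(t)=N(\idb)\sum_{0\neq\xi\in\idb\oo^*}\widehat F(\xi).
\]
Put~$r=N(\idb\oo^*)^{1/d}$. Every nonzero~$\xi\in\idb\oo^*$ satisfies~$\lvert\xi\rvert^d\geq\lvert N(\xi)\rvert\geq r^d$. Hence the open cubes of side length~$r$ centred at the points of~$\idb\oo^*$ are disjoint, and~$\lvert x\rvert\leq2\lvert\xi\rvert$ for all~$x$ in the cube centred at~$\xi\neq0$. Each cube has volume~$\asymp N(\idb)$. Therefore, uniformly in~$\idb$,
\begin{equation}\label{eq:subgroup}
\Big\lvert\sum_{t\in\idb^{-1}/\oo}F(t)\Big\rvert\ll B\int_{\R^d}\Big(1+\frac{\lvert x\rvert}{2T}\Big)^{-d-1}\der x\ll BT^d.
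\end{equation}

An element~$j\in\oo$ is invertible modulo~$y$ exactly when it lies in no prime ideal dividing~$y$. By inclusion--exclusion, the sum in the lemma is a signed sum of the~$2^{\omega(y)}$ sums~$\sum_{j\in\ida/y\oo}F(j/y)$, where~$\ida$ runs over the squarefree ideals dividing~$y$. Each of them is bounded by~\eqref{eq:subgroup} with~$\idb=y\ida^{-1}$.
\end{proof}

\section{Equidistribution of primitive rational points}\label{sec:primitive}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write~$N=N(y)$ and put~$\eta=\kappa_2/(2d)$. In view of~\eqref{eq:sobolev}, and after replacing~$f$ by~$f-E_f$, it suffices to show that
\begin{equation}\label{eq:goal}
\lvert\mu_{y,y^\alpha}(f)\rvert\ll N^{-\eta\min\{\alpha,1-\alpha\}}\Cn{f}{L}\qquad(f\in\Acal,\ E_f=0).
\end{equation}
We make two reductions. Both translate~$f$ by an element of a fixed compact set, which is harmless by~\eqref{eq:calculus}.

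First, let~$w=\big(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\big)$. If~$jj'\equiv-1\bmod y$, then
\[
\begin{pmatrix}j'&-(1+jj')/y\\y&-j\end{pmatrix}u_{j/y}a(y)=u_{j'/y}w,
\]
and the first matrix belongs to~$\Gamma$. Multiplying on the right by~$a(y^{\alpha-1})$ gives
\begin{equation}\label{eq:symmetry}
\Gamma u_{j/y}a(y^\alpha)=\Gamma u_{j'/y}a(y^{1-\alpha})w.
\end{equation}
Thus~$\mu_{y,y^\alpha}(f)=\mu_{y,y^{1-\alpha}}(w\cdot f)$, and we may assume~$\alpha\leq\frac12$.

Second, let~$R=N^{\alpha/d}$. The coordinates of~$y^\alpha/R$ have product one. By Dirichlet's unit theorem, $y^\alpha=\varepsilon Rz$ for a totally positive unit~$\varepsilon$ and some~$z$ in a compact subset of~$\R_{>0}^d$ depending only on~$\field$. We have~$\Gamma u_{j/y}a(\varepsilon)=\Gamma u_{\varepsilon^2j/y}$, and multiplication by~$\varepsilon^2$ permutes~$(\oo/y\oo)^\times$. Thus~$\mu_{y,y^\alpha}(f)=\mu_{y,R}(a(z)\cdot f)$, and it suffices to bound~$\mu_{y,R}(f)$.

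Proposition~\ref{prop:fourier} and Lemma~\ref{lem:torus}, with~$F=f_R$ and~$T=R^2$, give
\[
\lvert\mu_{y,R}(f)\rvert\ll\Big(R^{-\kappa_2}+\frac{2^{\omega(y)}}{\phi(y)}R^{2d-\kappa_2}\Big)\Cn{f}{L}.
\]
Here~$R^{-\kappa_2}=N^{-2\eta\alpha}$, and~$R^{2d-\kappa_2}\leq N^{1-\eta}$ because~$R^{2d}\leq N$. Moreover,
\[
\phi(y)=N\prod_{\idp\mid y}\big(1-N(\idp)^{-1}\big)\geq2^{-\omega(y)}N,
\]
and~$4^{\omega(y)}\ll N^{\eta/2}$ because~$4\leq N(\idp)^{\eta/2}$ for all but finitely many prime ideals~$\idp$. The bracket is therefore~$\ll N^{-2\eta\alpha}+N^{-\eta/2}\ll N^{-\eta\alpha}$, which proves~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:luethi}]
Let~$\Scal_n$ be the norm from Theorem~\ref{thm:main}. Since~$e^{-x}\leq x^{-1/2}$ for~$x>0$ and~$\min\{\alpha,1-\alpha\}\geq\alpha(1-\alpha)$, the theorem gives
\[
\big\lvert\mu_{y,y^\alpha}(f)-E_f\big\rvert\ll\big(\alpha\log N(y)\big)^{-\frac12}(1-\alpha)^{-\frac12}\Scal_n(f).
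\]
Choose~$m\in\N$ with~$(1+c_0)^m\geq(1-\alpha)^{-1/2}$. As~$\mathrm{ht}\geq c_0$, we have~$(1-\alpha)^{-1/2}\Scal_n\leq\Scal_{n+m}$. Since~$\log\log N(y)\geq\log\log3>0$, the corollary holds with~$\Scal=\Scal_{n+m}$.
\end{proof}

\begin{remark}\label{rem:endpoint}
In Corollary~\ref{cor:luethi}, as in the statement of~\cite[Thm.~1.3]{Lu21}, the norm is chosen after~$\alpha$. This order is necessary. By~\eqref{eq:symmetry} with~$\alpha=1$, every~$\mu_{y,y}$ is supported on the compact set~$\{\Gamma u_tw:t\in\T\}$. Let~$f\in C_c^\infty(\Gamma\backslash G)$ vanish on this set and satisfy~$E_f=1$. If one norm worked for all~$\alpha$, then letting first~$\alpha\to1$ and then~$N(y)\to\infty$ would give~$E_f=0$.
\end{remark}

\end{document}
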